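\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator*{\Ex}{\mathbb{E}}
\DeclareMathOperator{\ex}{ex}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title[Cocycle stability and non-soficity by a union bound]{Cocycle stability and non-soficity of random simplicial complexes by a union bound}
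\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapman and Peled proved that if random $2$-dimensional Linial--Meshulam complexes in the middle density range are sufficiently cocycle stable in permutations, then their fundamental groups are non-sofic hyperbolic groups. Their proof passes through residual finiteness and the spectral expansion of covering spaces.

We give a short proof which needs neither. It rests on one union bound, concerning real functions that obey the triangle inequality on the faces of the complex. It also gives a stronger conclusion: under the same hypothesis, the fundamental group has no non-trivial sofic quotient.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Linial and Meshulam \cite{LM} introduced a $2$-dimensional counterpart of the Erd\H{o}s--R\'enyi random graph. To sample $\cY\sim Y(n,p)$, start with the complete graph on $[n]=\{1,\dots,n\}$ and fill in each triple of vertices independently with probability $p$. They found that the first homology with $\mathbb F_2$ coefficients disappears at $p=2\ln n/n$. The fundamental group survives much longer.

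\begin{fact}[Babson--Hoffman--Kahle, Theorem 1.5 in \cite{BHK}]\label{fact:BHK}
If $p=O(n^{-c})$ for a constant $c>1/2$ and $\cY\sim Y(n,p)$, then asymptotically almost surely (a.a.s.) $\pi_1(\cY)$ is hyperbolic and non-trivial.
\end{fact}

Chapman and Lubotzky \cite{CL1,CL2} attached to a complex its \emph{cocycle Cheeger constant with permutation coefficients} $h_1(\cY,\Sym)$. It is large when every labeling of the edges by permutations that nearly satisfies the relations given by the triangles is close to a labeling that satisfies them exactly (see Section \ref{sec:prelims}). Chapman and Peled connected this constant to soficity in the \emph{mid-range} between the two thresholds above. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{thm}[Theorem 1.1 in \cite{CP}]\label{thm:CP}
Fix $0<\eta<1/2$, and let $p=n^{-1+\eta}$ and $\cY\sim Y(n,p)$. Suppose that $h_1(\cY,\Sym)=\omega(n^{-3}p^{-1})$ a.a.s. Then a.a.s.\ $\pi_1(\cY)$ is hyperbolic and not sofic.
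\end{thm}

We obtain it from the following unconditional inequality.

\begin{thm}\label{thm:main}
Fix $0<\eta<1$, and let $p=n^{-1+\eta}$ and $\cY\sim Y(n,p)$. There is a constant $C=C(\eta)$ such that
\[
\Pro\big[\pi_1(\cY)\text{ has a non-trivial sofic quotient}\big]\le C\cdot\Pro\Big[h_1(\cY,\Sym)\le \frac{C}{pn^3}\Big]+o(1).
\]
\end{thm}

Under the hypothesis of Theorem \ref{thm:CP}, the right hand side tends to $0$. By Fact \ref{fact:BHK}, $\pi_1(\cY)$ is a.a.s.\ hyperbolic and a non-trivial quotient of itself. So Theorem \ref{thm:CP} follows.

\begin{rem}
Theorem \ref{thm:CP} was proposed as a route to a first non-sofic hyperbolic group. Such a group has since been constructed by Sandhu and Thom \cite{ST}, building on OpenAI's hyperbolic group that is not residually finite \cite{OAI}; see also \cite{LeeM}. Those works concern other complexes. To our knowledge, both the hypothesis and the conclusion of Theorem \ref{thm:CP} remain open for $Y(n,p)$.
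\end{rem}

\subsection*{Proof ideas}

\subsubsection*{On the added triangle}
We keep the opening move of \cite{CP}, which was modeled on the failure of local testability for expander codes (cf.\ \cite{BHR}). Add to $\cY$ a triangle $\Delta$ whose boundary is non-trivial in $\pi_1(\cY)$. If this group is sofic, then some cochain $\alpha$ of the new complex $\cZ$ has almost all of its defect on $\Delta$. The difficulty is to show that $\alpha$ is far from every cocycle $\beta$ of $\cZ$.

Chapman and Peled first use stability to make $\pi_1(\cY)$ residually finite \cite{CL1,GR}, so that $\alpha$ can be taken to be an exact cocycle of $\cY$. They then express the distance from $\alpha$ to $\beta$ as the size of a cut in the covering space defined by $\alpha\times\beta$. This cut is bounded, component by component, using the spectral gap of random graphs \cite{HKP}, the trickling down theorem \cite{Opp} and a weighted Cheeger inequality.

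\subsubsection*{On the union bound}
We replace all of these steps by forgetting the permutations and keeping only the numbers $u(xy)=d(\alpha(xy),\beta(xy))$.
\begin{itemize}
\item After a normalization, $u$ vanishes on all edges at some vertex. It also satisfies the triangle inequality, up to a small error, on every triangle of $\cY$.
\item A.a.s., every such function that is small on average is small \emph{everywhere}. The reason is that a function with $m$ exceptional edges has an approximate description of $O(m\ln n)$ bits, while each very exceptional edge forces $\Omega(n)$ triangles to be absent from $\cY$. By a union bound, at most $mn^{-\eta/2}$ edges are very exceptional. After $\lceil 4/\eta\rceil$ repetitions none is left.
\item But $u$ is large on some edge of $\Delta$. So $u$ is large on average, as required.
\end{itemize}
The argument tolerates errors, so it applies directly to a sofic approximation. Apart from standard properties of the definitions, the only result quoted in the proof of Theorem \ref{thm:main} is Chernoff's bound. The price is that our lower bound on the distance depends on $\eta$, whereas the one in \cite{CP} does not. This has no effect on Theorem \ref{thm:CP}.

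Playing the number of configurations against the number of triangles they exclude goes back to \cite{LM}. The closest precedent we know for the second step is the analysis of ``shady partitions'' by \L uczak and Peled \cite{LP}. There, cells are simply good or bad, and bad vertices are treated separately through the connectivity of links. The averaging over base vertices in Section \ref{sec:mid} is the usual cone argument \cite{MW,Mes}.

\subsection*{Outline}
Section \ref{sec:prelims} fixes the definitions. Section \ref{sec:rigid} contains the union bound, and involves no groups. Theorem \ref{thm:main} is deduced in Section \ref{sec:mid}.

\section{\textbf{Cocycles with permutation coefficients}}\label{sec:prelims}

Our conventions are those of \cite{CP}. Every complex $\cX$ in this paper has vertex set $[n]$ and contains all edges, so it is determined by its set of triangles $\cX(2)$. A \emph{triple} is any $3$-element subset of $[n]$. Expectations over vertices are uniform and independent, and $n$ is always large in terms of $\eta$.

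\subsection{Cochains and cocycles}
A \emph{cochain} with values in a group $\Gamma$ assigns an element $\alpha(xy)\in\Gamma$ to each ordered pair of vertices, with $\alpha(yx)=\alpha(xy)^{-1}$ and $\alpha(xx)=\Id$. For any three vertices, put
\[
\alpha(xyz)=\alpha(xy)\alpha(yz)\alpha(zx).
\]
This is $\Id$ if two of the vertices coincide. Reordering the vertices changes it only by conjugation and inversion. We call $\alpha$ a \emph{cocycle} of $\cX$ if $\alpha(xyz)=\Id$ on every triangle of $\cX$. For all vertices $o,x,y,z$,
\begin{equation}\label{eq:cone}
\begin{split}
\alpha(oxy)&=\alpha(ox)\cdot\alpha(xy)\cdot\alpha(yo),\\
\alpha(oxz)\alpha(ozy)&=\alpha(ox)\cdot\alpha(xz)\alpha(zy)\cdot\alpha(yo).
\end{split}
\end{equation}
In particular, these two elements are equal when $\alpha(xyz)=\Id$.

\subsection{The Cheeger constant}
For $\sigma\in\Sym(N)$ and $\tau\in\Sym(M)$ with $N\le M$, let
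\[
d(\sigma,\tau)=d(\tau,\sigma)=1-\frac{|\{i\in[N]:\sigma(i)=\tau(i)\}|}{M}.
\]
This is a metric on $\bigsqcup_N\Sym(N)$ (see \cite{BC}), and it is bi-invariant on each $\Sym(N)$. Write $\|\sigma\|$ for the distance from $\sigma$ to the identity of the same degree. Counting points of disagreement shows that for $\sigma,\sigma'\in\Sym(N)$ and $\tau,\tau'\in\Sym(M)$,
\begin{equation}\label{eq:metric}
d(\sigma^{-1},\tau^{-1})=d(\sigma,\tau),\qquad d(\sigma\sigma',\tau\tau')\le d(\sigma,\tau)+d(\sigma',\tau').
\end{equation}

Let $\mu_1$ be the distribution on unordered edges obtained by picking a uniform triangle of $\cX$ and then a uniform edge of it. For cochains $\alpha,\beta$ with values in symmetric groups, possibly of different degrees, set
\[
\|\delta\alpha\|=\frac1{|\cX(2)|}\sum_{\Delta\in\cX(2)}\|\alpha(\Delta)\|,\qquad d(\alpha,\beta)=\Ex_{xy\sim\mu_1}d(\alpha(xy),\beta(xy)).
\]
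Let $Z^1(\cX,\Sym)$ be the set of cocycles of $\cX$ with values in any $\Sym(M)$. Then
\[
h_1(\cX,\Sym)=\inf_{\alpha}\frac{\|\delta\alpha\|}{d(\alpha,Z^1(\cX,\Sym))},
\]
where $\alpha$ ranges over the cochains with values in any $\Sym(N)$ that are not cocycles.

\subsection{Soficity}
Let $Q$ be a quotient of a finitely generated free group $F$. It is \emph{sofic} if there are homomorphisms $f_j\colon F\to\Sym(N_j)$ such that $\|f_j(w)\|\to0$ for every word $w$ that is trivial in $Q$, and $\liminf_j\|f_j(w)\|\ge1/2$ for every other word. This does not depend on the choice of generators; see \cite{Pes} for background.

\section{\textbf{Triangle inequalities in Linial--Meshulam complexes}}\label{sec:rigid}

\begin{defn}
A \emph{length function} is a symmetric function $u\colon[n]^2\to[0,1]$ with $u(xx)=0$ for all $x$, together with a \emph{root} $o\in[n]$ such that $u(ox)=0$ for all $x$. Its \emph{mean} is $\Ex_{x,y}u(xy)$. A complex $\cY$ is \emph{$\eps$-rigid} if every length function of mean at most $\eps$ that satisfies
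\begin{equation}\label{eq:triangle}
u(xy)\le u(xz)+u(yz)+\eps\qquad\text{whenever }\{x,y,z\}\in\cY(2)
\end{equation}
has $\max u\le1/10$.
\end{defn}

\begin{prop}\label{prop:rigid}
For every $0<\eta<1$ there is $0<\eps<1$ such that $\cY\sim Y(n,p)$, with $p=n^{-1+\eta}$, is a.a.s.\ $\eps$-rigid.
\end{prop}

We measure the failure of the triangle inequality by the \emph{excess}
\[
\ex(a,b,c)=\max\{a-b-c,\ b-a-c,\ c-a-b\}.
\]
This function is convex, $1$-Lipschitz in each variable, and at most $1$ on $[0,1]^3$. Given a length function $u$, the excess of a triple $\{x,y,z\}$ is $\ex(u(xy),u(xz),u(yz))$. For $t>0$, define
\[
\bar u(x)=\Ex_z u(xz),\qquad B_t=\big\{\text{edges }xy:\ \ex(u(xy),\bar u(x),\bar u(y))>t\big\}.
\]
These are the exceptional edges of the introduction. They also record the exceptional vertices: since $u(oz)=\bar u(o)=0$,
\begin{equation}\label{eq:root}
\bar u(z)>t\iff oz\in B_t.
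\end{equation}
The next lemma does not refer to any complex.

\begin{lem}\label{lem:witness}
Fix $t>0$. To every length function $u$ with values in $\frac1n\mathbb Z$ and mean at most $t^2$ one can assign a set of triples $W_t$, in such a way that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every triple in $W_t$ has excess greater than $t$;
\item $|W_t|\ge \frac{tn}{3}|B_{11t}|$;
\item for each $m\ge1$, the functions with $|B_t|=m$ give rise to at most $n^{8m}$ different sets $W_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a vertex $z$ \emph{light} if $\bar u(z)\le t$. For light $z$ and $x\ne z$, we estimate $u(xz)$ by
\[
v(x,z)=\begin{cases}u(xz)&\text{if }xz\in B_t,\\ \bar u(x)&\text{otherwise.}\end{cases}
\]
The error is at most $2t$, because $xz\notin B_t$ implies $|u(xz)-\bar u(x)|\le\bar u(z)+t$. Let $W_t$ consist of the triples that can be written as $\{x,y,z\}$ with
\[
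xy\in B_t,\qquad z\text{ light},\qquad \ex\big(u(xy),v(x,z),v(y,z)\big)>5t.
\]

(a) The estimated excess differs from the true one by at most $4t$.

(b) Let $xy\in B_{11t}\subseteq B_t$. By convexity,
\[
\Ex_z\ \ex\big(u(xy),u(xz),u(yz)\big)\ge\ex\big(u(xy),\bar u(x),\bar u(y)\big)>11t.
\]
Since the excess is at most $1$, it is greater than $9t$ for more than $2tn$ vertices $z$. Neither $x$ nor $y$ is among them, as these give excess $0$. By Markov's inequality, at most $tn$ vertices are not light. Each of the remaining $z$ has estimated excess greater than $5t$. Hence $xy$ lies in at least $tn$ triples of $W_t$, and each triple is counted for at most three edges.

(c) By \eqref{eq:root}, the root and $B_t$ determine the light vertices. So $W_t$ is determined by the root and the $m$ records
\[
\big(xy,\ u(xy),\ \bar u(x),\ \bar u(y)\big),\qquad xy\in B_t.
\]
The values of $\bar u$ lie in $\frac1{n^2}\mathbb Z\cap[0,1]$, so there are at most $\binom n2(n+1)(n^2+1)^2\le n^7$ possible records. This leaves at most $n\cdot n^{7m}\le n^{8m}$ possibilities.
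\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $k=\lceil4/\eta\rceil$, $s=11^{-k}/40$ and $\eps=s^2$. Let $t$ range over the $k$ values $s,11s,\dots,11^{k-1}s$.

A given set of at least $9m\ln n/p$ triples is disjoint from $\cY(2)$ with probability at most $n^{-9m}$. By (c) and a union bound, the following therefore holds with probability at least $1-k\sum_{m\ge1}n^{-m}=1-o(1)$. For each $t$, and each $u$ as in Lemma \ref{lem:witness} with $B_t\neq\emptyset$,
\begin{equation}\label{eq:event}
W_t\cap\cY(2)=\emptyset\quad\Longrightarrow\quad|W_t|\le\frac{9\ln n}{p}|B_t|.
\end{equation}

Assume this event, and let $u$ be a length function of mean at most $\eps$ satisfying \eqref{eq:triangle}. Round its values down to multiples of $1/n$. The mean is still at most $\eps\le t^2$, and every triangle of $\cY$ has excess at most $\eps+2/n\le t$. By (a), $W_t$ is disjoint from $\cY(2)$. So (b) and \eqref{eq:event} give
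\[
|B_{11t}|\le\frac{27\ln n}{s\,pn}|B_t|\le n^{-\eta/2}|B_t|,
\]
which also holds, trivially, if $B_t=\emptyset$. Applying this $k$ times yields $|B_{1/40}|\le n^{-2}\binom n2<1$. Thus $B_{1/40}$ is empty. By \eqref{eq:root} we have $\bar u\le1/40$ everywhere, and then $u(xy)\le\bar u(x)+\bar u(y)+1/40\le3/40$ for every edge. Undoing the rounding, $\max u\le3/40+1/n\le1/10$.
\end{proof}

\section{\textbf{The mid range: Sofic quotients and instability}}\label{sec:mid}

Fix $0<\eta<1$ and $p=n^{-1+\eta}$, and take $\eps$ from Proposition \ref{prop:rigid}. Call $\cY$ \emph{typical} if it is $\eps$-rigid and each edge lies in between $0.9pn$ and $1.1pn$ of its triangles. By Chernoff's bound, a given edge of $\cY\sim Y(n,p)$ violates the second condition with probability $e^{-\Omega(n^\eta)}$. Hence $\cY$ is a.a.s.\ typical.

\subsection{The added triangle}
Let $\cY$ be typical, let $\Delta\notin\cY(2)$ be a triple, and let $\cZ=\cY\cup\{\Delta\}$. Summing the degrees of the edges shows that $\cZ$ and its edge distribution $\mu_1$ satisfy
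\begin{equation}\label{eq:sizes}
\frac{pn^3}{7}\le|\cZ(2)|\le\frac{pn^3}{5},\qquad\mu_1(xy)\ge\frac{0.9pn}{3|\cZ(2)|}\ge\frac1{n^2}\quad\text{for every edge }xy.
\end{equation}

\begin{lem}\label{lem:far}
Let $\alpha$ be a cochain with values in $\Sym(N)$ such that $\|\alpha(\Delta)\|\ge1/3$, while $\|\alpha(\Delta')\|\le\eps$ for all $\Delta'\in\cY(2)$. Then $d(\alpha,Z^1(\cZ,\Sym))\ge\eps/6$.
\end{lem}

\begin{proof}
Suppose that a cocycle $\beta$ of $\cZ$ has $d(\alpha,\beta)<\eps/6$. By \eqref{eq:metric} and \eqref{eq:sizes},
\[
\Ex_{o,x,y}d\big(\alpha(oxy),\beta(oxy)\big)\le3\Ex_{x,y}d\big(\alpha(xy),\beta(xy)\big)\le6\,d(\alpha,\beta)<\eps.
\]
So for some root $o$, the length function $u(xy)=d(\alpha(oxy),\beta(oxy))$ has mean at most $\eps$.

Let $\{x,y,z\}\in\cZ(2)$, and consider the three permutations
\[
\sigma=\alpha(oxy),\qquad\sigma'=\alpha(oxz)\alpha(ozy),\qquad\tau=\beta(oxy)=\beta(oxz)\beta(ozy).
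\]
We have $d(\sigma,\tau)=u(xy)$ by definition, $d(\sigma,\sigma')=\|\alpha(xyz)\|$ by \eqref{eq:cone} and bi-invariance, and $d(\sigma',\tau)\le u(xz)+u(yz)$ by \eqref{eq:metric}. Therefore
\[
\big|\,u(xy)-\|\alpha(xyz)\|\,\big|\le u(xz)+u(yz).
\]
On the triangles of $\cY$ this gives \eqref{eq:triangle}, so $\max u\le1/10$ by rigidity. On $\Delta$ it then gives $\|\alpha(\Delta)\|\le3/10$, a contradiction.
\end{proof}

\subsection{Proving Theorem \ref{thm:main}}
Put $C=84/\eps$. Let $\cA$ be the set of typical complexes whose fundamental group has a non-trivial sofic quotient. Let $\cU$ be the set of complexes $\cZ$ with $|\cZ(2)|\le pn^3/5$ and $h_1(\cZ,\Sym)\le C/(pn^3)$. It suffices to show that $\Pro[\cA]\le C\cdot\Pro[\cU]$, where $\Pro$ is the law of $Y(n,p)$.

For each $\cY\in\cA$, fix a non-trivial sofic quotient $Q$ of $\pi_1(\cY,1)$. Let $g(xy)\in Q$ be the image of the loop $1\to x\to y\to1$. Then $g$ is a cocycle of $\cY$ whose values generate $Q$. Call a triple $\{x,y,z\}$ \emph{essential} if $g(xyz)\ne\Id$. An essential triple is not a triangle of $\cY$.

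\medskip\noindent\emph{There are at least $\eps n^3/6$ essential triples.}
Fix a root $o$, and let $u(xy)$ be $1$ if $g(oxy)\ne\Id$ and $0$ otherwise. By \eqref{eq:cone}, this length function satisfies \eqref{eq:triangle}. It is not identically zero, since $g(xy)=g(o1x)g(oxy)g(oy1)$ and $Q$ is non-trivial. By rigidity, its mean exceeds $\eps$. Now sum over $o$; each essential triple is counted six times.

\medskip\noindent\emph{If $\Delta$ is essential, then $\cZ=\cY\cup\{\Delta\}$ belongs to $\cU$.}
Apply the definition of soficity to the generators $g(xy)$, $x<y$, keeping $\cY$ fixed. For large $j$, the images of the free generators under $f_j$ form a cochain $\alpha$ with
\[
\sum_{\Delta'\in\cY(2)}\|\alpha(\Delta')\|\le\eps\qquad\text{and}\qquad\|\alpha(\Delta)\|\ge\frac13.
\]
As a cochain of $\cZ$, it satisfies $0<\|\delta\alpha\|\le2/|\cZ(2)|$. By Lemma \ref{lem:far} and \eqref{eq:sizes},
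\[
h_1(\cZ,\Sym)\le\frac{12}{\eps|\cZ(2)|}\le\frac{C}{pn^3}.
\]

\medskip
Finally, we count the pairs $(\cY,\Delta)$ with $\cY\in\cA$ and $\Delta$ essential, giving each pair the weight $\Pro[\cY]$. This weight is at most $\Pro[\cZ]/p$ for $\cZ=\cY\cup\{\Delta\}$, and each $\cZ\in\cU$ arises from at most $|\cZ(2)|$ pairs. Hence
\[
\frac{\eps n^3}{6}\,\Pro[\cA]\le\sum_{\cZ\in\cU}|\cZ(2)|\,\frac{\Pro[\cZ]}{p}\le\frac{n^3}{5}\,\Pro[\cU],
\]
and so $\Pro[\cA]\le C\cdot\Pro[\cU]$. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:CP}.\qed

\end{document}
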